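# Sharp thresholds for the stabilization of chimeras by a periodic force in two ensembles of globally coupled phase oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two ensembles of identical phase oscillators driven by a common force, with coupling $\mu$ within the ensembles, coupling $\nu\ne0$ between them, and phase lag $\alpha$. For the Ott–Antonsen equations we prove that some periodic force produces an exponentially stable chimera if and only if $|\mu-\nu|>\nu\cos\alpha+|\mu\cos\alpha|$. For attractive coupling below this threshold, both ensembles become fully coherent from almost every initial state under any bounded force. For a harmonic force we obtain all locked chimeras, their Arnold tongues and their stability conditions in closed form. We also find the asymptotically sharp range of couplings in which a harmonic force suffices as $\alpha\to\pi/2$.

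## I. Introduction

Weakly coupled self-sustained oscillators can be described by their phases [1]. Even identical phase oscillators may form a chimera state, in which a coherent group coexists with a partially coherent one [2]. Abrams, Mirollo, Strogatz and Wiley [3] found such states in two globally coupled ensembles and analyzed them with the Ott–Antonsen reduction [4].

The response of one ensemble to a periodic force was studied in [5,6]. Bolotov et al. [7] showed that a harmonic force can lock and regularize chimeras on a ring. The work closest to ours is that of Abramov, Bolotov and Smirnov [8], who forced the two-ensemble model harmonically. For one phase lag and three sets of couplings, they computed Arnold tongues numerically and observed that an unstable stationary chimera can become stable. Chimeras have also been controlled by feedback [9,10], by designed input fields [11] and by inhomogeneity [12]. To our knowledge, no criterion has been given for when a common force can stabilize a chimera.

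Here we give such a criterion for the two-ensemble model, valid for all phase lags and both signs of the couplings. In the normalization of [3], $\mu+\nu=1$, $A=\mu-\nu\in(0,1)$ and $\beta=\pi/2-\alpha$, the results compare as follows.

| Force | Range of $A$ with a stable chimera | Validity |
|---|---|---|
| none (stationary chimeras) [3] | $2\beta<A<2-\sqrt3$ | $\beta\to0^+$ |
| harmonic (Theorem 2) | $\dfrac{4\beta}{\sqrt{15}}<A<1-\dfrac{2\beta}{\sqrt{11-7\sqrt2}}$ | $\beta\to0^+$ |
| periodic (Theorem 3) | $A>\sin\beta$ | exact for $0\le\beta\le\pi/2$ |

The proofs use the Möbius and hyperbolic structure of identical oscillators [13–15]. The idea that fast modulation can stabilize a linear system with negative trace comes from vibrational control [16,17]. It has been applied to cluster synchronization by modulating network parameters [18]. In our setting only one common force is available, so the required modulation has to be constructed. The volume argument of Theorem 4 is in the spirit of Rantzer's criterion [19].

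Section II introduces the model and derives the equations for chimeras under arbitrary forcing. Section III treats locking, stabilization and the dynamics below the threshold. Section IV summarizes the results.

## II. Forced ensembles of phase oscillators

### A. The phase model

Ensemble $j=1,2$ contains $N_j$ oscillators, and $j'$ denotes the other ensemble. The phases obey

$$
\dot\varphi_n^{(j)}=\omega+\frac{\mu}{N_j}\sum_{l}\sin\big(\varphi_l^{(j)}-\varphi_n^{(j)}-\alpha\big)+\frac{\nu}{N_{j'}}\sum_{l}\sin\big(\varphi_l^{(j')}-\varphi_n^{(j)}-\alpha\big)+\operatorname{Im}\big[F(t)e^{-i\varphi_n^{(j)}}\big].\tag{1}
$$

The continuous function $F$ is prescribed in advance and is the same for all oscillators. The harmonic force $F=\varepsilon e^{i\Omega t}$ gives the model of [8]. We write

$$
c=\cos\alpha,\quad s=\sin\alpha,\quad m=\mu c,\quad A=\mu-\nu,
$$
$$
K_1=\mu e^{-i\alpha},\quad K_2=\nu e^{-i\alpha},\quad K=K_1-K_2 .
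$$

A bar denotes complex conjugation, $\mathbb D$ the open unit disc, and $\langle\cdot\rangle$ the average over a period.

### B. Reduced equations

Let $R_j=N_j^{-1}\sum_n e^{i\varphi_n^{(j)}}$ and $\rho_j=|R_j|$. In the limit $N_j\to\infty$, on the Ott–Antonsen manifold [3,4,8],

$$
\dot R_j=i\omega R_j+\tfrac12\big(h_j-\bar h_jR_j^2\big),\qquad h_j=K_1R_j+K_2R_{j'}+F(t).\tag{2}
$$

It follows that

$$
\frac{d}{dt}(1-\rho_j^2)=-\operatorname{Re}(\bar h_jR_j)\,(1-\rho_j^2).\tag{3}
$$

Two quantities on $\mathbb D^2$ have growth rates that do not involve the force:

$$
dV=\prod_{j=1}^2\frac{d^2R_j}{(1-\rho_j^2)^2},\qquad \kappa=\frac{|R_1-R_2|^2}{(1-\rho_1^2)(1-\rho_2^2)} .
$$

**Lemma 1.** *For any force, the flow of (2) multiplies the volume $V$ by $e^{2mt}$. Off the invariant diagonal $R_1=R_2$,*

$$
\frac{d}{dt}\ln\kappa\le Ac+|A|\rho_1\rho_2 .\tag{4}
$$

*Proof.* The Euclidean divergence in the variable $R_j$ is $2\operatorname{Re}(\partial\dot R_j/\partial R_j)=m-2\operatorname{Re}(\bar h_jR_j)$. By (3), the weight in $dV$ cancels the second term.

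Next, $h_1-h_2=K(R_1-R_2)$ and

$$
\bar h_1R_1^2-\bar h_2R_2^2=(\bar h_1R_1+\bar h_2R_2)(R_1-R_2)+(\bar h_1-\bar h_2)R_1R_2 .
$$

Together with (2) and (3), this gives

$$
\frac{d}{dt}\ln\kappa=Ac-\operatorname{Re}\Big[\bar KR_1R_2\frac{\bar R_1-\bar R_2}{R_1-R_2}\Big],
$$

which implies (4). ∎

### C. Chimera states

A *chimera* is a solution of (2) with $\rho_1\equiv1$ and $\rho_2<1$. For a periodic force, we call it *periodic* if its period is a multiple of that of the force. We call it *stable* if all four Floquet multipliers lie strictly inside the unit circle. For a harmonic force, a chimera is *locked* if $R_1$ and $R_2$ are constant multiples of $e^{i\Omega t}$.

Without forcing, stable stationary chimeras occupy the region between a saddle-node curve $A=2\beta+O(\beta^2)$ and a Hopf curve $A=2-\sqrt3+O(\beta^2)$. These curves meet at $\beta\approx0.224$ [3].

### D. Mean-field dynamics of forced chimeras

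Write a chimera as $R_1=e^{i\theta}$, $R_2=Ze^{i\theta}$, with $Z=X+iY\in\mathbb D$ and $r=|Z|$. Put

$$
p=\frac{1-r^2}{2},\quad q=\frac{1+r^2}{2},\quad W=1-Z,\quad U=\frac{\bar ZW}{\bar W},\quad T=1+U=\frac{2p}{\bar W}.
$$

The map $Z\mapsto U$ is a diffeomorphism of $\mathbb D$ with $|U|=r$. Its inverse is $Z=\bar UT/\bar T$. Define real functions $\lambda,\sigma,k$ of $Z$ by

$$
\lambda+i\sigma=\bar K-KU=2Ac-KT,\qquad k=\sigma/p .\tag{5}
$$

Explicitly,

$$
\lambda=2Ac+\frac{2pA\,[sY-c(1-X)]}{|W|^2},\qquad k=\frac{2A\,[s(1-X)+cY]}{|W|^2}.\tag{6}
$$

Since $ik=\bar K/W-K/\bar W$, we have $\lambda+i\sigma=(K+ik)W$. Hence

$$
g_0:=\lambda-iqk=KW-ikZ .\tag{7}
$$

The next lemma says that any motion $Z(t)$ can be imposed, and that its stability matrix does not depend on $\dot Z$.

**Lemma 2.** *Let $Z(t)$ be a $C^1$ path in $\mathbb D$, and let $g_1$ be the unique solution of $g_1+Z\bar g_1=2\dot Z/W$. Set*

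$$
g=g_0+g_1,\qquad \dot\theta=\omega+\operatorname{Im}g,\qquad F=e^{i\theta}(g-K_1-K_2Z).\tag{8}
$$

*Then $(e^{i\theta},Ze^{i\theta})$ is a chimera for the force $F$, and every chimera arises in this way.*

*After a $Z$-dependent change of variables, perturbations within the manifold $\rho_1=1$ obey a linear system for $(\xi,w)\in\mathbb R\times\mathbb C$:*

$$
\begin{aligned}
\dot\xi&=(m-\lambda)\xi+\operatorname{Im}(K_2T^2w),\\
\dot w&=i\sigma w+\tfrac12\big(K_1w-\bar K_1\bar U^2\bar w\big)+\tfrac i2\Gamma\xi,\qquad \Gamma=\frac{K_2+\bar K_2Z^2}{T^2}.
\end{aligned}\tag{9}
$$

*Its matrix $J(Z)$ has trace $2m-\lambda$. If $Z$ is periodic, the exponent transverse to $\rho_1=1$ is $-\langle\lambda\rangle$.*

*Proof.* Let $g=h_1e^{-i\theta}$, so that $h_2e^{-i\theta}=g-KW$. On $\rho_1=1$, system (2) is equivalent to $\dot\theta=\omega+\operatorname{Im}g$ and

$$
\dot Z=-iZ\operatorname{Im}g+\tfrac12\big[(g-KW)-\overline{(g-KW)}\,Z^2\big].
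$$

By (7), the right side vanishes at $g=g_0$. For $g=g_0+g_1$ it equals $\frac12W(g_1+Z\bar g_1)$. The real-linear map $g_1\mapsto g_1+Z\bar g_1$ is invertible because $r<1$. This proves the first claim.

Keep $F$ fixed and put $\delta\theta=x$, $\delta R_2=e^{i\theta}v$. Linearization of (2) gives

$$
\dot x=(m-\lambda-\operatorname{Re}g_1)x+b(v),\qquad \dot v=Bv+\gamma x-(i\operatorname{Im}g_1+Z\bar g_1)v,\tag{10}
$$

where

$$
b(v)=\operatorname{Im}(K_2v),\qquad Bv=i\sigma v+\tfrac12(K_1v-\bar K_1Z^2\bar v),\qquad \gamma=\tfrac i2(K_2+\bar K_2Z^2).
$$

We have $\dot W/W=-\frac12(g_1+Z\bar g_1)$ and, by (3), $\dot p/p=-\operatorname{Re}(Z\bar g_1)$. Therefore

$$
\frac{d}{dt}\ln\frac{|W|^2}{p}=-\operatorname{Re}g_1,\qquad \frac{d}{dt}\ln\frac{pW}{\bar W}=-(i\operatorname{Im}g_1+Z\bar g_1).
$$

The substitution $x=|W|^2\xi/(2p)$, $v=2pWw/\bar W$ thus removes $g_1$ from (10) and yields (9).

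By (3), the transverse exponent is $-\langle\operatorname{Re}g\rangle$. It equals $-\langle\lambda\rangle$ because $\operatorname{Re}g_1$ is the derivative of a periodic function. ∎

## III. Action of a periodic force on chimeras

### A. Locked chimeras and Arnold tongues

As in the unforced analysis of [3], we fix the state and solve for the parameters. Define

$$
d=\lambda-m,\qquad D=\sigma^2-\mu s\sigma+\mu^2pq,
$$
$$
Q_1=p+Y^2-c^2,\qquad Q_2=\sigma(cs-XY)-mpq,
$$
$$
a_1=\lambda-2m,\qquad a_2=D-md+\nu^2Q_1,\qquad a_3=dD-\nu^2Q_2 .\tag{11}
$$

**Theorem 1.** *Each $Z\in\mathbb D$ is a locked chimera for exactly one pair $(\Omega,\varepsilon)$ with $\varepsilon\ge0$, namely*

$$
\Omega=\omega-qk,\qquad \varepsilon=|K_2+(K_1+ik)Z| .\tag{12}
$$

*Its eigenvalues in the rotating frame are $-\lambda$ and the roots of $z^3+a_1z^2+a_2z+a_3$. It is stable if and only if*

$$
\lambda>0,\qquad a_1>0,\qquad 0<a_3<a_1a_2 .\tag{13}
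$$

*Proof.* For constant $Z$ we have $g_1=0$. Then (7) and (8) give $\dot\theta=\omega-qk$ and $F=-e^{i\theta}[K_2+(K_1+ik)Z]$, which proves (12).

As a real $2\times2$ matrix, $B$ has trace $m$ and determinant $|i\sigma+K_1/2|^2-\mu^2r^4/4=D$. The characteristic polynomial of (10) is therefore

$$
(z+d)(z^2-mz+D)-z\,b(\gamma)-b\big((B-m)\gamma\big).\tag{14}
$$

Here $b(\gamma)=\frac12\nu^2\operatorname{Re}(e^{-2i\alpha}+Z^2)=-\nu^2Q_1$. Since $\gamma+Z^2\bar\gamma=2ipqK_2$, we also have $(B-m)\gamma=i\sigma\gamma-ipq\bar K_1K_2$, so $b((B-m)\gamma)=\nu^2Q_2$. Expanding (14) gives (11), and (13) is the Routh–Hurwitz criterion. ∎

The union of all Arnold tongues of locked chimeras is thus the image of the disc under the map (12). Their tips are the zeros of $\varepsilon(Z)$.

As an example, take $\beta=0.1$, as in [8], and $\mu=0.8$, $\nu=0.2$, far above the unforced Hopf curve. Substituting $Z=0.3i$ gives $\omega-\Omega\approx0.615$, $\varepsilon\approx0.192$ and $(a_1,a_2,a_3)\approx(0.060,\,0.024,\,0.00065)$. This chimera is stable.

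### B. Stabilization by a harmonic force

We first rewrite (13). Put $E_j=a_3-(a_1+jm)a_2$ for $j=1,2$. Then $a_1a_2-a_3=-E_j-jma_2$. For $m>0$ and either choice of $j$, stability is therefore equivalent to

$$
a_1>0,\qquad -\frac{E_j}{a_1+jm}<a_2<-\frac{E_j}{jm}.\tag{15}
$$

When $a_1>0$, this interval is nonempty exactly if $E_j<0$.

Let $\Psi=\lambda(p+Y^2)-\sigma XY=\frac12\operatorname{Re}[(\lambda+i\sigma)\bar W(1+\bar Z)]$. Equations (5) and (6) give

$$
\Psi=A[psY+cp(1-X)+2cY^2]=\tfrac12|W|^2(\lambda-2Ac)+2Ac[p(1-X)+Y^2].\tag{16}
$$

Substitution in (11) gives the exact expressions

$$
E_1=md^2-\nu^2\big[\Psi-m(p+Y^2+pq)+cs\sigma-c^2d\big],\tag{17}
$$
$$
E_2=m(\lambda^2-\sigma^2)+(\mu^2-\nu^2)(cs\sigma-mpq-c^2\lambda)-\nu^2\Psi .\tag{18}
$$

**Theorem 2.** *Let $\mu+\nu=1$, $0<A<1$, and put*

$$
\ell_1=4/\sqrt{15}\approx1.033,\qquad \ell_2=(11-7\sqrt2)^{-1/2}\approx0.953 .
$$

*For every $\delta>0$ there is $\beta_0>0$ such that the following holds for $0<\beta<\beta_0$.*

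*(a) If $A\ge(\ell_1+\delta)\beta$ and $\nu\ge(\ell_2+\delta)\beta$, some harmonic force has a stable locked chimera.*

*(b) If $A\le(\ell_1-\delta)\beta$ or $\nu\le(\ell_2-\delta)\beta$, no harmonic force has one.*

*Proof.* Since $c=\sin\beta$, it suffices to consider sequences $c\to0^+$ along which $A/c$ and $\nu/c$ converge in $[0,\infty]$. At most one limit is finite, because $A+2\nu=1$. We write $f\asymp g$ if $f/g$ stays between two positive constants.

**Case 1: both limits are infinite.** Then $c=o(A\nu)$. Take $Z=i\sqrt\mu$, so that $p=\nu/2$ and $|W|^2=2q$. From (6),

$$
a_1=\frac{pA(sY-c)}{q}-2\nu c\asymp A\nu,\qquad \mu s-k=\frac{\nu(1+\nu)}{2q}+O(c)\asymp\nu .
$$

In particular $q\mu s-pk\ge(q-p)\mu s=\mu^2s$, and so

$$
D=pqm^2+p(\mu s-k)(q\mu s-pk)\asymp\nu^2 .
$$

Also $d\asymp A\nu$, $Q_1\asymp1$ and $Q_2=O(c\nu)$. In each of

$$
a_3=dD-\nu^2Q_2,\qquad a_1a_2-a_3=\nu^2a_1Q_1+\nu^2Q_2-m(D+a_1d),
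$$

the first term is $\asymp A\nu^3$ and the rest is $O(c\nu^2)=o(A\nu^3)$. Hence (13) holds.

**Case 2: $A/c\to\ell<\infty$.** Now $\mu,\nu=\frac12+O(c)$, and $\lambda+i\sigma=iAT+O(c^2)$ uniformly in $Z$.

We first show that stable states have $W=O(c)$ if $\ell<2$. The condition $a_1>0$ implies $A|T|>2\nu c$. So $|T|$ is bounded below and $|W|=2p/|T|=O(p)$. By (11), (16) and (18),

$$
0<4(a_1a_2-a_3)=ApY-c(pq+p+Y^2)+O(c^2).
$$

For $A\le2c$ we have $ApY\le c(p^2+Y^2)$, so the right side is at most $-2cpq+O(c^2)$. Thus $p=O(c)$ and $W=O(c)$.

Now let $\ell$ be any finite value and write $W=\varrho e^{-i\psi}$, with $|\psi|<\pi/2$ and $\varrho=O(c)$. Then $Y=\varrho\sin\psi$, $p=\varrho\cos\psi-\varrho^2/2$ and $T=(2\cos\psi-\varrho)e^{-i\psi}$. Up to errors $O(c^2)$,

$$
\lambda=A\sin2\psi,\qquad \sigma=2A\cos^2\psi,\qquad a_2=\tfrac12(p-\sigma)=\tfrac12(\varrho-2A\cos\psi)\cos\psi .\tag{19}
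$$

Moreover,

$$
E_2=\tfrac c2(\lambda^2-\sigma^2)+Ac\big(\sigma-\tfrac p2\big)-\tfrac14ApY+O(c^4)=O(c^3).
$$

If $\varrho=2A\cos\psi+O(c^2)$, then $p=\sigma+O(c^2)$ and $Y=\lambda+O(c^2)$, and this becomes

$$
E_2=\tfrac12A^2\cos^2\psi\,\big[c(2-4\cos2\psi)-A\sin2\psi\big]+O(c^4).\tag{20}
$$

*Necessity.* Suppose that $\ell<2$ and that stable states exist along the sequence. Then $\cos\psi\ge|T|/2$ is bounded below, and (15) gives $a_2=O(c^2)$. By (19), formula (20) applies. Along a subsequence on which $\psi$ converges, $a_1>0$ and $E_2<0$ yield

$$
\ell\sin2\psi\ge\max\{1,\;2-4\cos2\psi\}.
$$

If $\cos2\psi\ge\frac14$, the first bound gives $\ell\ge\ell_1$. If $\cos2\psi\le\frac14$, the second does, because $(2-4y)/\sqrt{1-y^2}$ decreases on $(-1,1)$.

*Sufficiency.* Let $\ell>\ell_1$. Fix $\psi>0$ with $\cos2\psi=\frac14$, and take $\varrho=2A\cos\psi+\varrho'c^2$ with $|\varrho'|\le M$. Then $a_1/c$ has a positive limit and $E_2/c^3$ has a negative limit, both independent of $\varrho'$. So the interval in (15) is nonempty and its endpoints are $O(c^2)$.

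Also $a_2/c^2=\frac12\varrho'\cos\psi+O(1)$. For small $c$, the constants in these two estimates do not depend on $M$. If $M$ is large, the intermediate value theorem gives a $\varrho'$ for which $a_2$ is the midpoint of the interval.

**Case 3: $\nu/c\to\ell<\infty$.** Now $A,\mu=1+O(c)$ and $\lambda+i\sigma=iT+O(c)$. Write $d=c(1+u)$, so that $a_1=c(u+\nu)$. Equations (16) and (17) give

$$
\frac{E_1}{c^3}=\mu(1+u)^2-\frac{\nu^2}{c^2}\Big[\tfrac12|W|^2u+C+O(c)\Big],\qquad C=2p(1-X)+Y^2+\sigma-p-pq .\tag{21}
$$

Whenever $\lambda\to0$ and $\sigma\to\sigma_0\in[0,2]$, we have $T\to\sigma_0$ and $p\to\sigma_0-\sigma_0^2/2$. Hence

$$
a_2\to\tfrac14\sigma_0^2(4\sigma_0-2-\sigma_0^2).\tag{22}
$$

The zeros of this limit in $[0,2]$ are $0$ and $2-\sqrt2$. At $\sigma_0=0$ we have $p\to0$, so $\limsup C\le1$. At $\sigma_0=2-\sqrt2$ we have $W\to\sqrt2$ and $p\to\sqrt2-1$, so $C\to C_0:=11-7\sqrt2>1$.

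*Necessity.* For stable states, $E_1<0$ and (17) give $md^2=O(c^2)$, so $\lambda\to0$. They also give $E_1=O(c^2)$, so $a_2\to0$ by (15). Thus $\limsup C\le C_0$.

Since $u>-\nu$ and $|W|^2/2\le2$, the bracket in (21) is at most $(C_0+o(1))(1+u)^2$. Then $E_1<0$ forces $\ell^2C_0\ge1$, that is, $\ell\ge\ell_2$.

*Sufficiency.* Let $\ell>\ell_2$, and fix $u>0$ with $(1+u)^2<\ell^2(u+C_0)$. By (5), $\lambda+i\sigma$ takes every value in the open disc of radius $A$ about $\bar K$. We may therefore hold $u$ fixed and vary $\sigma$ over a small fixed interval around $2-\sqrt2$.

For small $c$, we have $a_1>0$ and $E_1<0$ throughout this interval, and both endpoints in (15) tend uniformly to zero. The limit (22) changes sign there. So for some $\sigma$, the value $a_2$ is the midpoint in (15). ∎

### C. Stabilization by an arbitrary periodic force

The main result gives the exact threshold when the waveform is free.

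**Theorem 3.** *Let $\nu\ne0$ and $A_*=\nu\cos\alpha+|\mu\cos\alpha|$.*

*(a) Every stable periodic chimera satisfies $|A|\langle r\rangle>A_*$. In particular, none exists if $|A|\le A_*$.*

*(b) If $|A|>A_*$, there is a periodic force with finitely many harmonics that has a stable periodic chimera.*

*(c) If also $\cos\alpha\ne0$, the values $\langle r\rangle$ attained by stable periodic chimeras are dense in $(\max\{0,A_*/|A|\},1)$. Thus the bound in (a) is sharp.*

*Proof of (a).* By Lemma 2, transverse stability requires $\langle\lambda\rangle>0$. Liouville's formula for (9) requires $\langle\lambda\rangle>2m$. By (5), $\lambda\le Ac+|A|r$. Hence

$$
|A|\langle r\rangle>\max\{0,2m\}-Ac=A_* .
$$

*Proof of (b) and (c).* The inequality $|A|>A_*$ implies $A\ne0$.

If $c=0$, a harmonic force suffices. Equations (6), (11), (16) and (18) give

$$
a_1=\lambda=\frac{2pAsY}{|W|^2},\qquad a_1a_2-a_3=\tfrac12\nu^2|W|^2\lambda,\qquad a_3=\lambda\,[D+\nu^2X(1-X)].
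$$

Let $Z$ approach a point of the unit circle with $0<X<1$ and $AsY>0$. Then $D\to0$, so (13) eventually holds.

Now let $c\ne0$. The change $(\mu,\nu,\alpha)\mapsto(-\mu,-\nu,\alpha+\pi)$ preserves both the model and $A_*$, so we may assume $|\alpha|<\pi/2$. Fix $r_0\in(\max\{0,A_*/|A|\},1)$. We construct a stable chimera with $\langle r\rangle$ arbitrarily close to $r_0$.

**Step 1: a base state with negative trace.** At $U=-r_0\bar K/|A|$ we have $\lambda=Ac+|A|r_0>\max\{0,2m\}$. Choose $Z_0$ arbitrarily close to the corresponding point, keeping this inequality, such that

$$
f:=\sigma+\tfrac\mu2\operatorname{Im}\big[e^{-i\alpha}(1-Z^2)\big]\ne0,\qquad qk\ne\omega\qquad\text{at }Z=Z_0.\tag{23}
$$

This is possible because $f$ and $qk$ are real analytic and nonconstant. Indeed, at $Z=0$ both have the nonzero gradient of $-\operatorname{Im}(K\bar Z)$.

**Step 2: changing one coefficient makes the matrix stable.** At $Z_0$ we have $b(e^{i\alpha})=0$ and $b(Be^{i\alpha})=\nu f\ne0$. So the real functionals $b$ and $b\circ B$ are independent.

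If $\gamma$ in (14) is treated as a free complex number, the last two coefficients of that polynomial can therefore be chosen at will. In particular the polynomial can be made equal to $(z+a_1/3)^3$, where $a_1>0$.

Let $\mathcal N(\eta)$ be the matrix that adds $\frac i2\eta\xi$ to $\dot w$ in (9). We have shown that, for some $\eta\in\mathbb C$, the matrix $J(Z_0)+\mathcal N(\eta)$ is Hurwitz, meaning that all its eigenvalues have negative real parts.

**Step 3: short excursions produce this change.** All coefficients of (9) except $\Gamma$ are bounded on $\mathbb D$. The variable $S=1/T$ ranges over the half-plane $\operatorname{Re}S>\frac12$, and $ZS=1-\bar S$. Thus $\Gamma=K_2S^2+\bar K_2(1-\bar S)^2$. For $S=|S|e^{i\psi}$ with $|\psi|<\pi/2$, this reads

$$
\Gamma=2\nu|S|^2\cos(2\psi-\alpha)-2\nu|S|e^{i(\alpha-\psi)}+\nu e^{i\alpha}.
$$

Let $|S|\to\infty$ along four rays: $\psi=\alpha/2$, a value slightly above $\alpha/2+\pi/4$, and $\psi=\alpha/2\pm\pi/4$. On each ray $|\Gamma|\to\infty$. The limits $e_1,\dots,e_4$ of $\Gamma/|\Gamma|$ are $\operatorname{sgn}\nu$ times

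$$
1,\qquad -1,\qquad -e^{i(\alpha/2-\pi/4)},\qquad -e^{i(\alpha/2+\pi/4)} .
$$

The last two have imaginary parts of opposite signs. Hence $\eta=\sum_jn_je_j$ for some $n_j\ge0$.

Take points $Z_j$ far out on these rays, and weights $\epsilon_j=n_j/|\Gamma(Z_j)|$. As the points recede, $\epsilon_j\to0$ and

$$
J_{\rm av}:=\Big(1-\sum_j\epsilon_j\Big)J(Z_0)+\sum_j\epsilon_jJ(Z_j)\longrightarrow J(Z_0)+\mathcal N(\eta).
$$

Fix the $Z_j$ so that $J_{\rm av}$ is Hurwitz, the corresponding average of $\lambda$ is positive, and that of $r$ is close to $r_0$.

**Step 4: a smooth path.** Let $Z(t)$ be $\tau$-periodic and piecewise constant, spending time $\epsilon_j\tau$ at $Z_j$ and the rest of the period at $Z_0$. The monodromy matrix of (9) is $I+\tau J_{\rm av}+O(\tau^2)$. Its spectral radius is less than one for small $\tau$. Fix such a $\tau$.

Replace the jumps by smooth transitions along straight segments in $\mathbb D$. The matrix $J$ is bounded on these segments and does not involve $\dot Z$. Sufficiently short transitions therefore change the monodromy, $\langle\lambda\rangle$ and $\langle r\rangle$ arbitrarily little.

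**Step 5: a periodic force.** The force (8) satisfies $F(t+\tau)=e^{i\Theta}F(t)$, where $\Theta=\theta(\tau)-\theta(0)$. Lengthening the stay at $Z_0$ by $\delta$ changes $\Theta$ by $(\omega-qk)\delta$. By (23), an arbitrarily small adjustment makes $\Theta/2\pi$ rational. The force and the chimera are then periodic, and the chimera is stable by Lemma 2.

Finally, a hyperbolic periodic solution on the invariant manifold $\rho_1=1$ persists under uniformly small changes of $F$ with the same period. Its multipliers vary continuously. We may thus replace $F$ by a Fejér sum of sufficiently high order. ∎

Theorems 2 and 3 show that additional harmonics strictly enlarge the stabilizable region. For example, at small $\beta$ and $\nu=\beta/2$, no harmonic force has a stable locked chimera, although a suitable periodic force has a stable chimera.

### D. Dynamics below the threshold

For attractive coupling, $\mu c>0$, the threshold is $A_*=(\mu+\nu)c$. The obstruction then extends to aperiodic forces and to chimeras with arbitrary time dependence.

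**Theorem 4.** *Let $F$ be bounded and continuous. For Lebesgue-almost every initial state in $\mathbb D^2$ and for $j=1,2$,*

$$
\limsup_{t\to\infty}\frac1t\ln(1-\rho_j^2)\le|A|\rho_{\rm av}-(\mu+\nu)c,\qquad \rho_{\rm av}=\limsup_{t\to\infty}\frac1t\int_0^t\rho_1\rho_2\,dt'.\tag{24}
$$

*In particular, if $|\mu-\nu|<(\mu+\nu)\cos\alpha$, both ensembles become fully coherent exponentially fast from almost every initial state.*

*Proof.* Take rational numbers $L,\chi$ with $L+\chi<2m$. For integers $n\ge1$ let

$$
G_n=\{\kappa\le e^{Ln},\ 1-\rho_j^2\ge e^{-\chi n}\}.
$$

With respect to the area $d^2R/(1-|R|^2)^2$, the disc $|R|\le\rho$ has area $\pi\rho^2/(1-\rho^2)$. This area and $\kappa$ are invariant under automorphisms of $\mathbb D$. So for fixed $R_j$, the set $\kappa\le\kappa_0$ has area $\pi\kappa_0$. It follows that $V(G_n)\le\pi^2e^{(L+\chi)n}$.

By Lemma 1, the initial states that lie in $G_n$ at time $n$ have volume at most $\pi^2e^{(L+\chi-2m)n}$. This is summable. By the Borel–Cantelli lemma, almost every trajectory lies in $G_n$ at time $n$ only finitely often, simultaneously for all admissible rational pairs.

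For such a trajectory choose $L>Ac+|A|\rho_{\rm av}$. By (4), $\kappa(n)\le e^{Ln}$ for large $n$. Hence $1-\rho_j^2(n)<e^{-\chi n}$ for large $n$. Equation (3) and the boundedness of $F$ extend this estimate, up to a constant factor, to noninteger times.

Letting $L\downarrow Ac+|A|\rho_{\rm av}$ and $\chi\uparrow2m-L$ proves (24), since $2m-Ac=(\mu+\nu)c$. ∎

On the boundary $|A|=(\mu+\nu)c>0$, inequality (24) forces $\rho_{\rm av}=1$ almost everywhere. So even there, no chimera with $\rho_2$ bounded away from one attracts a set of positive measure.

### E. Finite ensembles

Identical oscillators have constants of motion, so the partially coherent ensemble has neutral directions [13,20]. The stabilized chimeras nevertheless persist for all time in the phase model.

**Proposition 5.** *Let $(R_1^0,R_2^0)$ be a stable periodic chimera of (2), and let $\delta>0$. For every $N_1\ge1$ and all sufficiently large $N_2$, system (1) has a nonempty open set of initial phases with two properties: $|R_j(t)-R_j^0(t)|<\delta$ for all $t\ge0$, and the phase differences in ensemble 1 decay exponentially.*

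*Proof.* Each $e^{i\varphi_n^{(j)}}$ solves the Riccati equation in (2) with the actual field $h_j$. Therefore [13,14]

$$
e^{i\varphi_n^{(2)}}=\frac{z+e^{i\chi}\zeta_n}{1+\bar ze^{i\chi}\zeta_n},
$$

where the $\zeta_n$ are constants of modulus one, $\chi(t)$ is real, and $z(t)\in\mathbb D$ solves the same Riccati equation. We take $z(0)=R_2^0(0)$ and $\chi(0)=0$. Expanding in a geometric series gives

$$
R_2-z=(1-|z|^2)\sum_{l\ge1}(-\bar z)^{l-1}e^{il\chi}\,\frac1{N_2}\sum_n\zeta_n^l .
$$

If the $\zeta_n$ are the $N_2$-th roots of unity, the right side has modulus at most $|z|^{N_2-1}$. Fix $r_1\in(\max|R_2^0|,1)$ and a small $\eta>0$. For large $N_2$ and $\zeta_n$ near these roots, $|R_2-z|\le\eta$ whenever $|z|\le r_1$.

Let $y_n=e^{i\varphi_n^{(1)}}$ and $\Delta=\max_{n,l}|y_n-y_l|$. As long as $\Delta\le\eta$ and $|z|\le r_1$, the pair $(y_1,z)$ solves (2) up to an error $O(\eta)$. By exponential stability, it stays within $O(\eta)$ of the chimera if it starts within $\eta$. During this time,

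$$
\frac{d}{dt}\ln|y_n-y_l|=-\tfrac12\operatorname{Re}\big[\bar h_1(y_n+y_l)\big]=-\operatorname{Re}\big(\bar h_1^0R_1^0\big)+O(\eta),
$$

where $h_1^0$ is the field of the chimera. The leading term has mean $-\langle\lambda\rangle<0$.

For small $\eta$, this gives $\Delta(t)\le C_1\Delta(0)e^{-\langle\lambda\rangle t/2}$ with a constant $C_1$. If $\Delta(0)<\eta/C_1$, neither $\Delta=\eta$ nor $|z|=r_1$ is ever reached, so the estimates hold for all time. The conditions imposed on the initial phases are open. ∎

## IV. Conclusions

We have determined exactly when a common periodic force can produce a stable chimera in the reduced two-ensemble model with $\nu\neq0$. The condition is $|\mu-\nu|>\nu\cos\alpha+|\mu\cos\alpha|$. For attractive coupling strictly below this threshold, almost every state becomes coherent in both ensembles under any bounded force. For a harmonic force, the Arnold tongues and their stable parts are given by (12) and (13). As $\alpha\to\pi/2$, the couplings that a harmonic force can stabilize fill the whole interval $0<A<1$ apart from two boundary layers, whose widths are given to leading order by Theorem 2.

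The impossibility results concern the Ott–Antonsen equations, while the existence results also carry over to large finite ensembles. The forces in Theorem 3 may be strong and rapidly modulated, and they briefly bring the second ensemble close to full coherence. The threshold under a bound on the amplitude remains open, as does the exact boundary of the harmonic region at finite $\beta$.
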